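\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\cc}{\mathfrak c}
\newcommand{\zz}{\mathfrak z}
\newcommand{\hh}{\mathsf h}
\newcommand{\nn}{\mathsf n}
\newcommand{\xx}{\mathsf x}
\newcommand{\CC}{\mathcal C}
\newcommand{\II}{\mathcal I}
\newcommand{\nab}{\nabla^{\mathrm{ab}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
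\title{Global existence for complex harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the complexified self-duality equations, which govern complex harmonic maps, with no smallness or reality assumption on the Higgs fields. On a closed Riemann surface, any two Higgs fields on any two very stable bundles admit infinitely many smooth solutions.

For every simple Lie algebra not of type $A_{2k}$, we also solve the complex affine Toda equations of El Emam and Sagman for all pairs of complex structures and all pairs of differentials, allowing apparent poles. Both results come from a construction of twistor lines through two prescribed Higgs bundles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $S$ is a closed oriented surface of genus $\mathrm g\geq 2$, and $G$ is a simple, simply connected complex Lie group with Lie algebra $\g$. By the theorem of Hitchin and Simpson \cite{Hi1,Si1}, the self-duality equations can be solved on every stable Higgs bundle. The theorem is global, and this is why Higgs bundles can describe entire components of character varieties.

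El Emam and Sagman \cite{ES} complexified this theory. Their complex harmonic bundles involve two independent Higgs bundles, one holomorphic and one antiholomorphic, possibly for different complex structures. They used these objects to extend Bers' simultaneous uniformization to rank $2$ Hitchin components and to prove that Goldman's form is pseudo-K\"ahler there (see also \cite{ES2} for rank one). The complex theory has had no counterpart of the Hitchin--Simpson theorem. Its equations have no maximum principle and no convex functional. In \cite{ES} they are solved on the real locus, on the loci where the differentials on one side vanish, and nearby by perturbation.

In this paper we solve them for arbitrary Higgs fields on generic bundles (Theorem A) and on the whole cyclic locus (Theorem B). Both results follow from an existence theorem for twistor lines (Theorem C).

\subsection{The complex self-duality equations}
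Let $c_1,c_2$ be complex structures on $S$ inducing its orientation, set $X_i=(S,c_i)$, and let $(P_i,\phi_i)$ be a $G$-Higgs bundle on $X_i$. A bar denotes conjugation with respect to the split real form, so $(\overline{P}_2,\overline{\phi}_2)$ is a Higgs bundle on $\overline{X}_2$. The line fields $T^{0,1}X_1$ and $T^{1,0}X_2$ are complementary. Hence a smooth isomorphism $\II:P_1\to\overline P_2$ determines a unique connection $\nabla^{\II}$ compatible with both holomorphic structures. The \textbf{complex self-duality equation} is
\begin{equation}\label{eq:main}
F(\nabla^{\II})+[\phi_1,\II^{-1}\overline\phi_2]=0 .
\end{equation}
It says that $\nabla^\lambda=\lambda^{-1}\phi_1+\nabla^{\II}+\lambda\,\II^{-1}\overline\phi_2$ is flat for all $\lambda\in\C^*$. A solution is a complex harmonic bundle in the sense of \cite{ES}, for $G$ viewed as a real group. It gives an equivariant complex harmonic map to $(G\times G)/G$. When the second Higgs bundle is the adjoint of the first, a harmonic metric is a solution.

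A bundle is \textbf{very stable} if it is stable and has no non-zero nilpotent Higgs field. Such bundles form a dense Zariski open subset of the moduli space \cite{La,Gi}.

\begin{thma}
Let $c_1=c_2$, let $P_1$ and $P_2$ be very stable $G$-bundles, and let $\phi_1$ and $\phi_2$ be arbitrary Higgs fields on them. Then \eqref{eq:main} has infinitely many non-isomorphic smooth solutions.
\end{thma}

The Hitchin--Simpson theorem solves \eqref{eq:main} on a totally real subspace of the product of two moduli spaces of Higgs bundles. Theorem A solves it on a dense Zariski open subset of the product.

\subsection{The complex affine Toda equations}
Let $d$ be the Coxeter number and $q_i\in H^0(X_i,K^d)$. Take $(P_i,\phi_i)$ to be the \textbf{cyclic} Higgs bundle $\phi_i=\widetilde e+q_ix_\delta$ of the Hitchin section \cite{Hi2}. Here $\widetilde e$ is a sum of negative simple root vectors and $x_\delta$ is a highest root vector. Suppose that $\II$ acts on the Cartan subalgebra by the longest Weyl group element $w_0$. Then $\II$ is described by functions $U_\alpha$ indexed by the simple roots, and \eqref{eq:main} becomes a Toda system. Up to normalizations, the \textbf{complex affine Toda equations} of \cite[Section 4]{ES} are this system together with the symmetry $U_\alpha=U_{-w_0\alpha}$. For $\mathfrak{sl}_2$, with $h$ the Bers metric of $(c_1,\overline{c_2})$, they read
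\[
\Delta_h\log U=2U-2\frac{q_1\overline{q_2}}{h^2}U^{-1}-2 .
\]
There is a constant solution if $q_1=0$ or $q_2=0$. On the other hand, for $c_1=c_2$ and $q_1=-q_2$ large, there is no positive solution, and the branch starting at $U=1$ degenerates (see \cite{Uh} and the end of \cite[Section 4]{ES}).

Let $z$ and $w$ be local coordinates on $X_1$ and $X_2$. Call a function meromorphic if it is locally a meromorphic function of $(z,\overline w)$. Its poles form a closed nowhere dense subset of $S$.

\begin{defn}
A \textbf{solution with apparent poles} is a meromorphic solution of \eqref{eq:main} such that each $\nabla^\lambda$ is meromorphically gauge equivalent to a smooth flat connection on $S$.
\end{defn}

Such a solution still has a holonomy representation of $\pi_1(S)$.

\begin{thmb}
Assume that $G$ is not of type $A_{2k}$. For all $c_1,c_2$ and all non-zero $q_i\in H^0(X_i,K^d)$, the complex affine Toda equations have infinitely many solutions with apparent poles. In type $A_{2k}$, the same holds for the Toda system without the symmetry condition.
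\end{thmb}

The Bers map of \cite[Theorem B]{ES} is defined on a subset of $\mathrm{Hit}(S)\times\mathrm{Hit}(\overline S)$, and sends a point to the holonomy of a conformal complex harmonic map. For $\mathrm{PSL}(2,\R)^2$, $\mathrm{PSp}(4,\R)$, and the split $G_2$, Theorem B produces such maps, with apparent poles, over \emph{every} point of $\mathrm{Hit}(S)\times\mathrm{Hit}(\overline S)$.

\subsection{Twistor lines}
A \textbf{twistor line} joining $(P_1,\phi_1)$ to $(\overline P_2,\overline\phi_2)$ is a holomorphic family of gauge classes of flat connections, indexed by $\lambda\in\C^*$, that is represented near $0$ and $\infty$ by
\[
\lambda^{-1}\phi_1+\nabla_1+O(\lambda)\qquad\text{and}\qquad \lambda\overline\phi_2+\overline\nabla_2+O(\lambda^{-1}),
\]
where $\nabla_i$ is compatible with the holomorphic structure of $P_i$. For $c_1=c_2$, these are sections of the Deligne--Hitchin twistor space \cite{Si2}. We consider two cases:
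\begin{itemize}
\item[(V)] $P_1$ and $P_2$ are very stable, and $\phi_1,\phi_2$ are arbitrary;
\item[(C)] both Higgs bundles are cyclic, as above.
\end{itemize}
Set $m=1$ in case (V) and $m=d$ in case (C).

\begin{thmc}
In both cases, and for all $c_1,c_2$, the two Higgs bundles are joined by infinitely many twistor lines invariant under $\lambda\mapsto e^{2\pi i/m}\lambda$.
\end{thmc}

For $\mathrm{SL}_2$, sections of the twistor space that do not come from harmonic metrics were constructed by Biswas--Heller--R\"oser \cite{BHR} and Heller--Heller \cite{HH}. Heller \cite{He} attached a germ of such sections to each real projective structure. Baba \cite{Ba} constructed infinitely many pairs of projective structures with equal holonomy on two given Riemann surfaces, which amounts to case (C) for $\mathrm{SL}_2$ with $q_1=q_2=0$. We know of no earlier result that prescribes both Higgs fields arbitrarily.

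\begin{remark}
We do not show that our solutions are analytic continuations of the real ones. We prove smoothness only in the setting of Theorem A. The symmetric equations in type $A_{2k}$, which include the case of $\mathrm{PSL}(3,\R)$, are not covered.
\end{remark}

\subsection{Outline of paper and proofs}
We look for solutions with $\nabla^{\II}\approx\hbar^{-1}\varphi$, where $\varphi$ is an auxiliary Higgs field and $\hbar\to0$. Such a connection is nearly abelian on the cameral cover of $\varphi$. In the limit the problem becomes linear, and the size of $\phi_1$ and $\phi_2$ no longer matters.

Section 2 contains preliminaries. In Section 3 we construct abelian coordinates on a large region of the character variety. We show that complex conjugation and a change of complex structure act on them asymptotically by affine maps. This abelianization is familiar from \cite{GMN}, and the gluing is analogous to that of \cite{MSWW}, with Airy's equation as the local model. In Section 4 we prove Theorem C. In Section 5 we deduce Theorems A and B by Birkhoff factorization, as in \cite{DPW,BHR}. There the work is to show that the factorization exists.

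\section{Preliminaries}
Let $X$ be a Riemann surface structure on $S$. Fix a split maximal torus $T$, with Lie algebra $\ttt$ and Weyl group $W$, and let $\kappa$ be the Killing form. The Hitchin map $\hh$ is defined by invariant polynomials $p_i$ of degrees $m_i$. It takes values in $H(X)=\bigoplus_iH^0(X,K^{m_i})$, which has dimension $N=(\mathrm g-1)\dim G$. We write $D^u=u^{-1}\circ D\circ u$. Forms are measured in a Sobolev space $H^{s_0}$, and gauge transformations in $H^{s_0+1}$, for a fixed large $s_0$.

\subsection{Flat triples}
Fix a connection $\nabla_0$ on a smooth $G$-bundle $P$. A triple $(\alpha,\varphi,\hbar)\in\Omega^{0,1}(\ad P)\times\Omega^{1,0}(\ad P)\times\C$ is \textbf{flat} if
\begin{equation}\label{eq:flat}
\hbar F(\nabla_0+\alpha)+d_{\nabla_0+\alpha}\varphi=0 .
\end{equation}
For $\hbar=0$ this is a Higgs bundle. For $\hbar\neq0$ we identify a triple with the connection $\nabla_0+\alpha+\hbar^{-1}\varphi$. The gauge action is holomorphic across $\hbar=0$.

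At a stable Higgs bundle, the deformation complex has $\mathbb H^0=\mathbb H^2=0$ and $\dim\mathbb H^1=2N$. In particular, the linearization of \eqref{eq:flat} in $(\alpha,\varphi)$ is onto. A holomorphic family of flat triples $\CC(x,y,\hbar)$, with $x,y\in\C^N$, is \textbf{versal} at a point of $\{\hbar=0\}$ if the Higgs bundle there is stable and the Kodaira--Spencer map $\C^{2N}\to\mathbb H^1$ is bijective. By the implicit function theorem, versal families exist, and
\begin{equation}\label{eq:slice}
(x,y,\hbar,\gamma)\longmapsto\CC(x,y,\hbar)^\gamma
\end{equation}
is then a local biholomorphism onto the manifold of flat triples.

\subsection{Two versal families}
Let $\xx=0$ in case (V). In case (C), let $\xx\in\ttt$ be half the sum of the positive coroots.

\begin{lem}\label{lem:family}
Let $(P,\phi)$ be a Higgs bundle as in (V) or (C). There are integers $1\leq d_j\leq m$, defining an action
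\[
t\cdot(x,y,\hbar)=\big((t^{d_j}x_j)_j,(t^{1-d_j}y_j)_j,t\hbar\big),
\]
and a holomorphic family $\CC$ of flat triples on the $\C^*$-orbit $\mathcal U$ of a polydisc centered at $0$, such that:
\begin{enumerate}
\item $\CC$ is versal along $\{y=0,\hbar=0\}$, and $x\mapsto\hh(\CC(x,0,0))$ is onto $H(X)$;
\item $\CC$ is equivariant, where $t$ acts on triples by $(\Ad(t^{\xx})\alpha,\ t\Ad(t^{\xx})\varphi,\ t\hbar)$;
\item $(P,\phi)=\CC(x^*,0,0)$, with $x^*_j=0$ unless $d_j=m$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (V), let $P_y$ be a Kuranishi family of $P$. Since $H^1(\ad P_y\otimes K)=0$, we can choose, holomorphically in $y$, a holomorphic connection $\nabla_y$ on $P_y$ and a basis $\varphi_j(y)$ of its Higgs fields. Take $\nabla_y+\hbar^{-1}\sum x_j\varphi_j(y)$. The map in (1) has homogeneous components and vanishes only at $0$, so it is finite and surjective.

In case (C), take $\nabla_0$ to be induced by a Chern connection on $K^{1/2}$, and let $q\mapsto\phi_q$ be the Hitchin section. At $\hbar=0$, take $\varphi=\phi_q$ and $\alpha=\sum_i\mu_i\operatorname{grad}p_i(\phi_q)$, where $\mu_i$ ranges over a space of Dolbeault representatives for $H^1(K^{1-m_i})$. Let $x$ and $y$ be homogeneous linear coordinates of $q$ and $\mu$. The $\mu$-directions are the Hamiltonian vector fields of $\hh$, so the family is versal along the section. Near the origin, extend it to $\hbar\neq0$ by the implicit function theorem, using an $S^1$-equivariant right inverse of the linearization. The result is holomorphic and $S^1$-equivariant, so it extends equivariantly to $\mathcal U$.
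\end{proof}

\subsection{Airy's equation}
On $\C$, set $\tau=\frac23z^{3/2}$ and
\[
\nn=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad
\nab=d-\frac{dz}{4z}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathsf u=i\begin{pmatrix}0&|z|^{1/2}\\|z|^{-1/2}&0\end{pmatrix}.
\]
On $\C^*$, the connection $\nab$ preserves the eigenlines of $\nn$, and $(\nab)^{\mathsf u}=\overline{\nab}$. The matrix $\mathsf u$ carries the $\overline{z^{1/2}}$-eigenline of $\overline\nn$ to the $z^{1/2}$-eigenline of $\nn$. For $\hbar>0$, put
\begin{equation}\label{eq:s}
\varrho=\max(|z|^{1/2},\hbar^{1/3}),\qquad s=\diag(\varrho^{1/2},\varrho^{-1/2}),\qquad\text{so that }s^{-1}\nn s=O(\varrho).
\end{equation}

\begin{lem}\label{lem:airy}
There are a formal series $\ell=\sum_{k\geq1}\hbar^k\ell_k$, with $\ell_k:\C^*\to\mathfrak{sl}_2$ holomorphic, and smooth maps $\mathsf U_\hbar:\C\to\mathrm{SL}_2$ for $\hbar>0$, such that:
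\begin{enumerate}
\item $(d+\hbar^{-1}\nn\,dz)^{e^\ell}=\nab+\hbar^{-1}\nn\,dz$;
\item $(d+\hbar^{-1}\nn\,dz)^{\mathsf U_\hbar}=d+\hbar^{-1}\overline\nn\,d\overline z$;
\item on compact subsets of $\C^*$, to all orders in $\hbar$ and with all derivatives,
\[
\mathsf U_\hbar\sim e^{\ell}\exp\big(\hbar^{-1}(\overline\tau-\tau)z^{-1/2}\nn\big)\,\mathsf u\,e^{-\overline\ell};
\]
\item $s^{-1}\mathsf U_\hbar s$ is bounded uniformly in $z$ and $\hbar$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\hbar=1$ first. The parallel sections are $(-f',f)$ with $f''=zf$. The solutions $f_k=e^{2\pi ik/3}\mathrm{Ai}(e^{2\pi ik/3}z)$, $k=0,1,2$, sum to zero. Hence, if $Y$ is the fundamental matrix formed from any two of them, $\mathsf U_1=iY\overline Y^{-1}$ is independent of the choice. It satisfies (2).

For the pair $(f_0,f_1)$, the classical expansion of $\mathrm{Ai}$ \cite[Chapter 11]{Ol} gives
\[
Y\sim\frac{1}{2\sqrt\pi}\,e^{\ell}\begin{pmatrix}z^{1/4}&-z^{1/4}\\z^{-1/4}&z^{-1/4}\end{pmatrix}\begin{pmatrix}e^{-\tau}&0\\0&ie^{\tau}\end{pmatrix}
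\]
as $z\to\infty$ in closed subsectors of $-\pi<\arg z<\pi/3$. Here $e^\ell$ is a single-valued formal series of determinant one, and $s^{-1}\ell_ks=O(|\tau|^{-k})$. This gives (1) and $\det\mathsf U_1=1$. In $Y\overline Y^{-1}$ the exponentials combine into $e^{\pm(\overline\tau-\tau)}$, which have modulus one, and we obtain the expansion (3) in this sector.

The other two pairs give expansions of the same form in the two rotated sectors. The three sectors overlap and cover $\C^*$, and the right side of (3) is single-valued. So the expansion holds in all directions, and (4) follows. Finally, set $\mathsf U_\hbar(z)=b\,\mathsf U_1(\hbar^{-2/3}z)\,b^{-1}$ with $b=\diag(\hbar^{1/6},\hbar^{-1/6})$.
\end{proof}

\subsection{Cameral covers}\label{sec:cameral}
Let $H^{\mathrm{reg}}(X)\subset H(X)$ be the dense Zariski open set where the discriminant has simple zeros. For $a\in H^{\mathrm{reg}}(X)$, the cameral curve $\Sigma\subset K\otimes\ttt$ is a smooth connected $W$-Galois cover of $X$. Let $X^\circ$ be the complement of the branch points. Fix $(P,\varphi)\in\hh^{-1}(a)$, and let $J\subset\mathrm{Aut}(P)$ and $\cc\subset\ad P$ be the centralizers of $\varphi$. We use the following facts \cite{Fa,DG,DP,HuM}.
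\begin{enumerate}
\item[(F1)] Every Higgs bundle in $\hh^{-1}(a)$ is stable with everywhere regular Higgs field, and $\hh$ is a submersion there.
\item[(F2)] Local holomorphic sections of $\cc$ are $W$-equivariant holomorphic maps from $\Sigma$ to $\ttt$. Over $X^\circ$, the same holds for $J$ and $T$. The field $\varphi$ corresponds to the tautological $1$-form on $\Sigma$.
\item[(F3)] The fiber $\hh^{-1}(a)$ is a torsor under $H^1(X,J)$. As $G$ is simply connected, this group is a connected abelian variety. Its Lie algebra is $H^1(X,\cc)$.
\item[(F4)] The map $\omega\mapsto(dp_i(\varphi)\omega)_i$ is an isomorphism $H^0(\Sigma,K_\Sigma\otimes\ttt)^W\to H(X)$. Its inverse is the Gauss--Manin derivative of $a\mapsto[\varphi]\in H^1(\Sigma,\ttt)^W$.
\end{enumerate}
In particular, $\cc|_{X^\circ}$ has a flat connection and a real structure.

At a branch point, one pair of roots $\pm\alpha$ vanishes. We regard $\mathrm{SL}_2$ as the corresponding subgroup of $G$, and let $Z\subset T$ and $\zz\subset\ttt$ be the kernels of $\alpha$. Since $G$ is simply connected, $Z$ is the fixed group of the reflection in $\alpha$. Regular Higgs fields with equal invariants are locally conjugate. So on a small disc, in a suitable coordinate and frame,
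\begin{equation}\label{eq:local}
\varphi=\sigma+\nn\,dz,
\end{equation}
where $\sigma$ is a holomorphic $\zz$-valued form. We call these the \textbf{branch discs}.

The model connection $\nab$ extends from the punctured branch discs to a holomorphic connection on $P|_{X^\circ}$ preserving $\cc$, provided the frames are suitably chosen. To see this, first allow it to differ from the model by an equivariant holomorphic form on $\Sigma$. The obstruction then lies in $H^1(\Sigma,K_\Sigma\otimes\ttt)^W=\ttt^W=0$. On a branch disc the difference is $df$ for a holomorphic section $f$ of $\cc$. Changing the frame by $e^{-f}$ removes it and preserves \eqref{eq:local}.

Let $V$ be a space of closed equivariant $\ttt$-valued $1$-forms on $\Sigma$ that vanish over the branch discs. We choose it invariant under conjugation and mapping isomorphically to $H^1(\Sigma,\ttt)^W$, and we identify the two spaces. Write $V=V^{1,0}\oplus V^{0,1}$ for the Hodge decomposition of the cohomology classes.

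The classes whose periods lie in $2\pi i|W|$ times the coroot lattice form a lattice $\Gamma\subset iV_{\R}$. If a closed equivariant form $\theta$ has its class in $\Gamma$, then
\begin{equation}\label{eq:lattice}
\theta=j^{-1}dj\quad\text{for an equivariant map }j:\Sigma\to T.
\end{equation}
Indeed, take the product of the $W$-translates of $\exp(|W|^{-1}\int\theta)$. At a ramification point, $j$ lies in $Z$. If $\theta$ is imaginary, then $j$ takes values in the compact torus.

\section{Abelian coordinates}
In this section, $\eta$ ranges over an arbitrarily large ball in $V$, and $\hbar$ is small depending on the ball. Estimates are uniform on the ball.

\subsection{Construction}
Truncate $\ell$ at a large order $k_0$. On a branch disc, let $\chi$ be a cutoff function equal to $0$ near the center and to $1$ on an outer annulus. The connection $(d+\hbar^{-1}\varphi)^{\exp(\chi\ell)}$ is flat. By Lemma \ref{lem:airy}(1), it differs from $\nab+\hbar^{-1}\varphi$ by $O(\hbar^{k_0})$ on the annulus. Interpolating there gives a connection $A_\hbar$ on $P$, equal to $\nab+\hbar^{-1}\varphi$ outside the branch discs.

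For $\eta\in V$, the connection $A_\hbar+\eta$ has the same curvature as $A_\hbar$, which is $O(\hbar^{k_0})$. As a triple, it is holomorphic in $(\eta,\hbar)$. At $\hbar=0$ it is the Higgs bundle $(\overline\partial_P+\eta'',\varphi)$, where $\eta''$ is the $(0,1)$-part of the form $\eta$. By (F3), these Higgs bundles exhaust $\hh^{-1}(a)$.

A holomorphic family of surjective operators between Hilbert spaces, over a domain of holomorphy, has a holomorphic right inverse \cite{Al}. Apply this to the linearization of \eqref{eq:flat} at $\hbar=0$. The implicit function theorem then gives flat triples
\begin{equation}\label{eq:D}
D_\hbar(\eta)=A_\hbar+\eta+O(\hbar^{k_0}),
\end{equation}
holomorphic in $(\eta,\hbar)$.

\subsection{Comparison with a versal family}
For $\omega\in V^{1,0}$, write $\omega=\omega^{\mathrm{hol}}+df_\omega$ with $\omega^{\mathrm{hol}}$ holomorphic and $f_\omega$ equivariant. Then $f_\omega$ is holomorphic over the branch discs, so it is a smooth section of $\cc$.

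\begin{prop}\label{prop:coordinates}
Let $\CC$ be versal at $(x^0,0,0)$, with $\CC(x^0,0,0)\cong D_0(\eta^0)$ and $\partial_x(\hh\circ\CC)$ invertible there. Let $x=\xi(y)$ be the local equation of $\hh^{-1}(a)$. There is an $\varepsilon>0$ with the following property. For $\eta=\eta^0+\omega+\nu$, with $\omega$ in any ball of $V^{1,0}$, with $\nu\in V^{0,1}$ and $|\nu|<\varepsilon$, and for $\hbar$ small,
\[
D_\hbar(\eta)^\gamma=\CC(\xi(y)+\hbar v,\ y,\ \hbar),
\]
where $\gamma,v,y$ are holomorphic in $(\eta,\hbar)$. At $\hbar=0$,
\begin{equation}\label{eq:limit}
y=y_0(\nu),\qquad v=M(\nu)\omega+v_0(\nu),\qquad\gamma=e^{-f_\omega}\gamma_0(\nu),
\end{equation}
where $y_0$ is a biholomorphism onto its image, $y_0(0)=0$, and $M(\nu)$ is a linear isomorphism.
\end{prop}
\begin{proof}
By (F3), both $\nu$ and $y$ are local coordinates on $\hh^{-1}(a)$. This defines $\varepsilon$, $y_0$, and $\gamma_0$. Since $\omega''=\overline\partial f_\omega$, we have $D_0(\eta)^{\exp(-f_\omega)}=D_0(\eta-\omega)$. This defines $\gamma$ at $\hbar=0$, and \eqref{eq:slice} extends $(x,y,\gamma)$ uniquely to small $\hbar$. The function $x-\xi(y)$ vanishes at $\hbar=0$, so $v$ is holomorphic.

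The triples $D_\hbar(\eta)^{\exp(-f_\omega)}$ and $D_\hbar(\eta-\omega)$ differ by $\hbar(\dot\alpha,\dot\varphi)+O(\hbar^2)$, where $(\dot\alpha,\dot\varphi)$ is an infinitesimal deformation of a Higgs bundle. At $\hbar=0$, their coordinates $v$ therefore differ by $\partial_x(\hh\circ\CC)^{-1}d\hh(\dot\alpha,\dot\varphi)$. Outside the branch discs, $\dot\varphi=\omega^{\mathrm{hol}}$. So the holomorphic differentials $d\hh(\dot\alpha,\dot\varphi)$ equal $(dp_i(\varphi)\omega^{\mathrm{hol}})_i$ there, and hence everywhere. Now apply (F4).
\end{proof}

\begin{cor}\label{cor:chart}
A flat connection within $O(\hbar^3)$ of $D_\hbar(\eta)$ equals $D_\hbar(\widetilde\eta)^\gamma$ for a unique pair with $\widetilde\eta=\eta+O(\hbar^2)$ and $\gamma=1+O(\hbar^2)$. The pair depends holomorphically on the connection.
\end{cor}
\begin{proof}
By (F1), each $D_0(\eta)$ has a versal family as in the proposition. By \eqref{eq:slice}, the coordinates $(v,y)$ of the two connections differ by $O(\hbar^2)$. By \eqref{eq:limit}, the map $\eta\mapsto(v,y)$ is locally invertible, uniformly in $\hbar$.
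\end{proof}

\subsection{Complex conjugation}
From now on, $\hbar>0$.

\begin{prop}\label{prop:conj}
There are bounded elements $\beta_\hbar\in V$ and isomorphisms $u_\hbar:\overline P\to P$ such that
\[
\overline{D_\hbar(\eta)}=D_\hbar(\widetilde\eta)^{\gamma u_\hbar},\qquad\widetilde\eta=\overline\eta+\beta_\hbar+O(\hbar^2),\qquad\gamma=1+O(\hbar^2),
\]
with $\widetilde\eta$ and $\gamma$ antiholomorphic in $\eta$. Moreover:
\begin{enumerate}
\item on compact subsets of $X^\circ$, $u_\hbar$ is bounded, and its limit values carry $\overline\cc$ to $\cc$;
\item near a branch point, $s^{-1}u_\hbar s$ is bounded and lies in $Z\cdot\mathrm{SL}_2$.
\end{enumerate}
\end{prop}
\begin{proof}
Over $X^\circ$, consider the isomorphisms $\overline P\to P$ that restrict to the real structure $\overline\cc\to\cc$. They form a $J$-torsor. It has a flat connection induced by $\nab$, so it is holomorphic. The matrix $\mathsf u$ is a flat section over each punctured branch disc, and we use these sections to extend the torsor to $X$. By (F3), the extension has a smooth section $u$.

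At a branch point, $J=Z\times\C$. So near that point $u=c\,e^f\mathsf u$, with $c\in Z$ constant and $f$ a smooth section of $\cc$. After cutting off $f$, and with the branch discs chosen small enough, $u=c\,\mathsf u$ on each of them. Thus $(\nab+\beta)^u=\overline{\nab}$ for a closed $\cc$-valued form $\beta$ vanishing on the discs. Multiplying $u$ by the exponential of a section of $\cc$ that is constant on the discs, we arrange that $\beta\in V$.

View $\overline\varphi-\varphi$ as an imaginary form on $\Sigma$. Choose bounded $\epsilon_\hbar\in iV_{\R}$ so that the class of $\hbar^{-1}(\overline\varphi-\varphi)-\epsilon_\hbar$ lies in $\Gamma$. Let $j_\hbar$ be given by \eqref{eq:lattice} for this form, and set $\beta_\hbar=\beta+\epsilon_\hbar$. Outside the branch discs,
\begin{equation}\label{eq:intertwine}
(A_\hbar+\overline\eta+\beta_\hbar)^{j_\hbar u}=\overline{A_\hbar+\eta}.
\end{equation}
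On a branch disc,
\[
j_\hbar u=c_\hbar\exp\big(\hbar^{-1}(\overline\tau-\tau)z^{-1/2}\nn\big)\mathsf u,
\]
where $c_\hbar$ is a bounded $Z$-valued function with $c_\hbar^{-1}dc_\hbar=\hbar^{-1}(\overline\sigma-\sigma)$. By Lemma \ref{lem:airy}, the map
\[
c_\hbar\,e^{-\chi\ell}\,\mathsf U_\hbar\,e^{\chi\overline\ell}
\]
intertwines the flat local model with its conjugate, and it agrees with $j_\hbar u$ up to $O(\hbar^{k_0})$ on the outer annulus. Define $u_\hbar$ by interpolating there.

Properties (1) and (2) follow from Lemma \ref{lem:airy}. The norms of $u_\hbar^{\pm1}$ are $O(\hbar^{-C})$, and \eqref{eq:intertwine} holds for $u_\hbar$ on all of $X$ up to $O(\hbar^{k_0-C})$, with $C$ independent of $k_0$. Take $k_0$ large, and apply \eqref{eq:D} and Corollary \ref{cor:chart}.
\end{proof}

\subsection{Changing the complex structure}
Join $X_1$ to $X_2$ by a real analytic path $X_t$, $t\in[1,2]$, in Teichm\"uller space. We transport cameral curves along it, keeping their real periods fixed. This is a Whitham flow (compare \cite{Ta}), and for $\mathrm{SL}_2$ it is the Hubbard--Masur map \cite{HM}. We show that it almost surely avoids singular curves, by a flux argument in the spirit of \cite{Ai}.

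\begin{lem}\label{lem:whitham}
For almost every $a_1\in H^{\mathrm{reg}}(X_1)$, there is a smooth path $a_t\in H^{\mathrm{reg}}(X_t)$, $t\in[1,2]$, along which $[\re\varphi_t]\in H^1(\Sigma_t,\ttt_{\R})^W$ is constant. The map $a_1\mapsto a_2$ is a local diffeomorphism on its open domain.
\end{lem}
\begin{proof}
Let $\mathcal H=\bigcup_tH(X_t)$, which has real dimension $2N+1$. By (F4), the period map $[\re\varphi]$ is a local diffeomorphism on each $H^{\mathrm{reg}}(X_t)$. Its level curves are therefore the trajectories of a vector field lifting $\partial_t$.

The function $E=\int_\Sigma|\re\varphi|^2$ is continuous on $\mathcal H$, weighted homogeneous, and positive for $a\neq0$. Hence it is proper. Along a trajectory, $E$ is the squared Hodge norm of a fixed class. So $\dot E$ is a constant multiple of $\re\int_{X_t}\mu\,\kappa(\varphi,\varphi)$, where $\mu$ represents the variation of $X_t$ with its branch points. Since $\kappa(\varphi,\varphi)$ is holomorphic on $X_t$, this depends only on $\dot X_t$. Thus $|\dot E|\leq CE$. The trajectories starting in a compact set $B_0\subset H^{\mathrm{reg}}(X_1)$ therefore stay in a compact semianalytic set $B\subset\mathcal H$.

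Let $\varpi$ be the pullback of the cup product form under the period map. Then $|\varpi^N|$ is an invariant transverse measure, with positive density on $B_0$. Let $\Delta\geq0$ be a real analytic function vanishing exactly off the regular locus. A trajectory from $B_0$ that does not reach $t=2$ meets $\{\Delta=\varepsilon\}$ for all small $\varepsilon>0$. By the area formula, the measure of these trajectories is at most
\begin{equation}\label{eq:flux}
\int_{B\cap\{\Delta=\varepsilon\}}|\varpi^N| .
\end{equation}

The forms $\re\varphi$ are restrictions of one smooth form $\vartheta$ on $\bigcup_t(K_{X_t}\otimes\ttt)$, and $d\vartheta$ vanishes on each cameral curve. The derivative of the period map along a vector is the class of $d\vartheta$ contracted with a lift of that vector. Hence $\varpi$ is a constant multiple of the fiber integral of $\kappa(d\vartheta\wedge d\vartheta)$. Let $\mathcal Y\to B$ be the $N$-fold fiber product of the family of all cameral curves, including the singular ones. It is a compact semianalytic set, and $\varpi^N$ is the fiber integral of a smooth form on its ambient manifold. So \eqref{eq:flux} is bounded by a constant times the $4N$-dimensional volume of $\mathcal Y\cap\{\Delta=\varepsilon\}$.

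As $\varepsilon\to0$, these sets accumulate on $\mathcal Y\cap\{\Delta=0\}$, which has dimension at most $4N-1$. In finitely many analytic charts, their coordinate projections to $\R^{4N}$ thus have images of measure tending to zero. The finite fibers of these projections have cardinality bounded independently of $\varepsilon$, by uniform finiteness for subanalytic families \cite{BM}. Hence the volumes tend to zero, and so does \eqref{eq:flux}.
\end{proof}

Fix such a path, taking it constant if $c_1=c_2$. Carry out the constructions above smoothly in $t$, to obtain $A^t_\hbar$ and $D^t_\hbar(\eta)$. Identify the spaces $V$ by the Gauss--Manin connection, and let $V_i^{1,0}$ be the Hodge subspace at $t=i$. The Hermitian form $\sqrt{-1}\int\kappa(\omega\wedge\overline\omega)$ is positive on both subspaces, so
\begin{equation}\label{eq:transverse}
V=V_1^{1,0}\oplus\overline{V_2^{1,0}} .
\end{equation}

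\begin{prop}\label{prop:transition}
There are $\beta\in V$ and a sequence $\hbar\to0$ with the following property. On each ball in $V$, there are holomorphic maps $T_\hbar$, converging uniformly to translation by $\beta$, such that $\overline{D^1_\hbar(\eta)}$ is gauge equivalent to $D^2_\hbar(T_\hbar\overline\eta)$. The gauge transformation is antiholomorphic in $\eta$.
\end{prop}
\begin{proof}
An isotopy of $S$ does not change gauge classes of flat connections. So we may assume that the branch discs and their coordinates are independent of $t$. We identify the smooth bundles so that $\cc$ and the frames on the discs are also independent of $t$, and we use one space of forms $V$. Then
\[
A_\hbar^{t'}-A_\hbar^t=\hbar^{-1}(\varphi_{t'}-\varphi_t)+(\nab_{t'}-\nab_t)
\]
is a closed $\cc$-valued form, and it is $\zz$-valued on the discs. Write it as $b(t')-b(t)+df$, where $b(t)\in V$ is the class of $A^t_\hbar-A^1_\hbar$. The section $f$ is $\zz$-valued on the discs. Hence
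\[
(A^t_\hbar+\eta)^{e^f}=A_\hbar^{t'}+\eta-b(t')+b(t).
\]
If $|t-t'|\leq\hbar$, then $f$ and $b(t')-b(t)$ are uniformly bounded. So \eqref{eq:D} and Corollary \ref{cor:chart} give
\[
D^t_\hbar(\eta)\cong D^{t'}_\hbar\big(\eta-b(t')+b(t)+O(\hbar^2)\big).
\]
In the same way, \eqref{eq:lattice} gives $D_\hbar^t(\eta)\cong D^t_\hbar(\eta+\theta+O(\hbar^2))$ for $\theta$ in any fixed finite subset of $\Gamma$.

By Lemma \ref{lem:whitham}, $\re b(t)$ is independent of $\hbar$. We can thus go from $t=1$ to $t=2$ in $O(\hbar^{-1})$ steps, translating by a bounded lattice vector after each step so as to remain in a fixed ball. We obtain $D_\hbar^1(\eta)\cong D^2_\hbar(\eta+b_\hbar+O(\hbar))$, holomorphically in $\eta$, with $b_\hbar$ bounded and independent of $\eta$. Compose with Proposition \ref{prop:conj} on $X_2$, and pass to a sequence along which $b_\hbar$ and $\beta_\hbar$ converge.
\end{proof}

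\section{Construction of twistor lines}\label{sec:lines}
For $i=1,2$, let $\CC_i$ and $x^*_i$ be given by Lemma \ref{lem:family} for $(P_i,\phi_i)$. By Sard's theorem, we can choose the path in Lemma \ref{lem:whitham} so that $a_i=\hh(\CC_i(x_i^0,0,0))$, with $\partial_x(\hh\circ\CC_i)$ invertible at that point. Choose $\eta_i^0\in V$ with $D^i_0(\eta_i^0)\cong\CC_i(x_i^0,0,0)$. Proposition \ref{prop:coordinates} then applies on both sides, and we denote the linear maps in \eqref{eq:limit} by $M_i$. We work in the variable $\zeta=\lambda^m$.

\begin{proof}[Proof of Theorem C]
\emph{The equations.} For $0<r<\frac12$, let $\mathscr A$ be the Hilbert space of holomorphic maps $\eta:\{r<|\zeta|<r^{-1}\}\to V$ with boundary values in $H^1$. Set
\[
\eta_1(\zeta)=\eta(\zeta),\qquad\eta_2(\zeta)=T_\hbar\big(\overline{\eta(1/\overline\zeta)}\big).
\]
On $|\zeta|=r$, let $(v^i,y^i)$ be the coordinates of $D^i_\hbar(\eta_i(\zeta))$ from Proposition \ref{prop:coordinates}, whenever they are defined. Let $\Pi_{<0}$ and $\Pi_{\leq0}$ be the projections to the negative and non-positive Fourier modes. We solve
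\begin{equation}\label{eq:system}
\Pi_{<0}\,v^i=\hbar^{m-1}x_i^*\,\zeta^{-1},\qquad\Pi_{\leq0}\,y^i=0,\qquad i=1,2 .
\end{equation}

\emph{The limit solution.} At $\hbar=0$, let $T_0$ be translation by $\beta$. Put $\omega_i=M_i(0)^{-1}x_i^*\in V_i^{1,0}$ in case (V), and $\omega_i=0$ in case (C). By \eqref{eq:transverse}, there is a unique $e\in V$ with $e\in\eta_1^0+V_1^{1,0}$ and $\overline e+\beta\in\eta_2^0+V_2^{1,0}$. Set
\[
\eta^*(\zeta)=\zeta^{-1}\omega_1+e+\zeta\,\overline{\omega_2}.
\]
On each side, the component $\nu$ of $\eta_i^*-\eta_i^0$ is a constant vector times $\zeta$. Fix $r$ so small that it has norm much less than $\varepsilon$ on $|\zeta|\leq r$. The component $\omega$ may be large on $|\zeta|=r$, which Proposition \ref{prop:coordinates} allows. By \eqref{eq:limit}, $y^i$ extends holomorphically to the disc and vanishes at $0$, while $v^i$ extends with polar part $M_i(0)\omega_i\zeta^{-1}$. So $\eta^*$ solves \eqref{eq:system} at $\hbar=0$.

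\emph{The linearization.} Consider the derivative at $\eta^*$ of the equations on side $i$, as an operator on all $H^1$ loops $\dot\eta_i=\dot\omega+\dot\nu$ on $|\zeta|=r$. It is onto, because $\eta\mapsto(v,y)$ has invertible derivative. We compute its kernel from \eqref{eq:limit}. The equation for $y$ says that $\dot\nu$ extends holomorphically to the disc and vanishes at $0$. Next,
\[
\dot v=M(\nu)\dot\omega+dM(\dot\nu)\,\omega+dv_0(\dot\nu).
\]
The last two terms are holomorphic, since $\omega$ has at most a simple pole. So the equation for $v$ says that $\dot\omega$ is holomorphic. The kernel thus consists of the loops with no negative modes and with constant term in $V_i^{1,0}$.

Up to an isomorphism of the target, the linearization of \eqref{eq:system} therefore sends $\dot\eta=\sum\dot\eta_{(k)}\zeta^k\in\mathscr A$ to
\[
\Big((\dot\eta_{(k)})_{k<0},\quad\dot\eta_{(0)}\bmod V_1^{1,0},\quad\dot\eta_{(0)}\bmod\overline{V_2^{1,0}},\quad(\dot\eta_{(k)})_{k>0}\Big).
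\]
This is an isomorphism by \eqref{eq:transverse}. The maps $T_\hbar$ and $(v,y)$ are holomorphic and converge locally uniformly, hence with all derivatives. So the equations converge in $C^1$ near $\eta^*$. For small $\hbar$ in our sequence, they have solutions $\eta_\hbar$, with $\eta_\hbar\to\eta^*$ in $\mathscr A$.

\emph{Extension over the discs.} We drop the index $i$. By \eqref{eq:system}, $y$ and $x=\xi(y)+\hbar v$ extend to $0<|\zeta|\leq r$, with
\[
y=O(\zeta),\qquad x=\hbar^mx^*\zeta^{-1}+O(1).
\]
Recall that $1\leq d_j\leq m$, and that $x_j^*=0$ unless $d_j=m$. Hence
\[
\psi(\lambda)=(\lambda/\hbar)\cdot\big(x(\lambda^m),y(\lambda^m),\hbar\big)
\]
is holomorphic at $\lambda=0$. Its last entry is $\lambda$, and $\psi(0)=(x^*,0,0)$. On $|\zeta|=r$, the points $(x,y,\hbar)$ lie in a polydisc centered at $0$ and contained in $\mathcal U$. By the maximum principle, $\psi$ takes values in a $\C^*$-translate of this polydisc, hence in $\mathcal U$.

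The connections $\CC(\psi(\lambda))$ therefore have the expansion required of a twistor line at $\lambda=0$. By Lemma \ref{lem:family}(2), they are gauge equivalent to $\CC(x,y,\hbar)$. On $|\zeta|=r$, they are thus gauge equivalent to $D^i_\hbar(\eta_i(\zeta))$. By Morera's theorem, $\eta$ and these equivalences extend holomorphically across the circle.

Now use side $1$ on $|\zeta|\leq r$, use $D_\hbar^1(\eta_\hbar(\zeta))$ on the annulus, and use the conjugate of side $2$, evaluated at $1/\overline\zeta$, on $|\zeta|\geq r^{-1}$. By Proposition \ref{prop:transition}, the three families fit together into a twistor line depending only on $\lambda^m$.

Near a stable point, a versal family is finite-to-one onto gauge classes. So a twistor line determines the germ $\psi$ up to finitely many choices. The coefficient of $\lambda^{d_j}$ in its $j$-th entry is $\hbar^{-d_j}(x_j^0+O(\hbar))$, and $x^0\neq0$. Hence infinitely many of our lines are distinct.
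\end{proof}

\section{From twistor lines to solutions}
\subsection{Birkhoff factorization}\label{sec:birkhoff}
Fix one of the lines of Section \ref{sec:lines}. Grade the loop algebra by giving $\zeta^k\g_\alpha$ the degree $mk+\alpha(\xx)$. Conjugation by $\lambda^{\xx}$ turns this degree into the power of $\lambda$. Let $L_+$, $L_0$, and $L_-$ be the groups of analytic loops corresponding to positive, zero, and negative degree. Thus $L_0=G$ in case (V). In case (C), $L_0=T$, and the groups $L_0L_\pm$ are opposite Iwahori subgroups.

The inner and middle families, as functions of $\zeta$, glue to a holomorphic $G$-bundle on $X_1\times\{|\zeta|<2\}$. At $\zeta=0$ it is $P_1$ in case (V). In case (C), it has a Borel reduction there whose associated $T$-bundle is that of $P_1$. Over a coordinate disc, Grauert's theorem lets us trivialize it compatibly with this structure. The connection then takes the form
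\[
\nabla_+=d+A_+(z,\zeta)\,dz,\qquad A_+=\Lambda_++(\text{degree}\geq0),
\]
where $\Lambda_+$ has degree $-1$ and $\Lambda_+dz=\phi_1$ at $\zeta=1$. Do the same over $|\zeta|>\frac12$, conjugating by a representative of $w_0$ in case (C). This gives
\[
\nabla_-=d+A_-(\overline w,\zeta)\,d\overline w,\qquad A_-=\Lambda_-+(\text{degree}\leq0),
\]
where $\Lambda_-$ has degree $1$ and represents $\overline\phi_2$. The two are related by a loop $g$ in $G$, with $\nabla_+^g=\nabla_-$. That is,
\begin{equation}\label{eq:loop}
dg=-A_+g\,dz+gA_-\,d\overline w .
\end{equation}
So $g$ extends to a holomorphic function of the independent variables $z$ and $\overline w$.

\begin{lem}\label{lem:birkhoff}
Wherever $g=g_+g_0g_-^{-1}$ with $g_\pm\in L_\pm$ and $g_0\in L_0$, the isomorphism $\II$ represented by $g_0^{-1}$ solves \eqref{eq:main}. Its connections $\nabla^\lambda$ are gauge equivalent there to those of the twistor line.
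\end{lem}
\begin{proof}
The factorization is unique, so $\II$ is independent of the trivializations. We have $\nabla_+^{g_+}=\nabla_-^{g_-g_0^{-1}}$. The left side has degree at least $-1$, and the right side has degree at most $1$. So both equal
\[
\Lambda_+dz+\nabla+\Ad(g_0)\Lambda_-d\overline w,
\]
where $\nabla$ is an $L_0$-connection. The left side shows that $\nabla$ is trivial along $T^{0,1}X_1$. The right side shows that $\nabla^{g_0}$ is trivial along $T^{1,0}X_2$. Hence $\nabla=\nabla^{\II}$, and the degree zero part of the flatness equation is \eqref{eq:main}.
\end{proof}

We use the following facts from \cite[Chapter 8]{PS}. The set $L_+L_0L_-$ is open, and its complement is locally the zero set of a holomorphic function. If a holomorphic family of loops over a connected base meets $L_+L_0L_-$, then its factors are meromorphic. In case (C), the loop group is the disjoint union of the submanifolds $L_+\mathsf wL_0L_-$, with $\mathsf w$ in the affine Weyl group.

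\subsection{Smoothness}
\begin{proof}[Proof of Theorem A]
Here $c_1=c_2$ and $D^1_\hbar=D^2_\hbar$, and $T_\hbar$ comes directly from Proposition \ref{prop:conj}. For $p\in S$, the fibers at $p$ of the three families form a $G$-bundle $\mathcal V_p$ on the $\zeta$-sphere. The loop $g(p)$ factorizes exactly when $\mathcal V_p$ is trivial. By Lemma \ref{lem:birkhoff}, it suffices to prove this for all $p$ and all small $\hbar$ in our sequence.

Over the annulus, $\mathcal V_p$ is the constant bundle $P_p$. On $|\zeta|=r$, its transition function is the value at $p$ of $\gamma(\eta_\hbar(\zeta),\hbar)$ from Proposition \ref{prop:coordinates}. By \eqref{eq:limit}, $\nu=y_0^{-1}(y(\zeta))+O(\hbar)$. So this function is
\[
(1+O(\hbar))\,e^{-f_{\omega(\zeta)}}\,\gamma_0\big(y_0^{-1}(y(\zeta))\big).
\]
The last factor extends holomorphically over the inner disc, and can be discarded. Argue in the same way on side $2$, and use Proposition \ref{prop:conj}. We find that $\mathcal V_p$ is defined by the two transition functions
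\begin{equation}\label{eq:transitions}
(1+O(\hbar))\,e^{F_1(\zeta,p)},\qquad\overline u_\hbar^{-1}\,(1+O(\hbar))\,e^{F_2(\zeta,p)}\,\overline u_\hbar .
\end{equation}
Here $F_1$ and $F_2$ are loops of smooth sections of $\cc$ and $\overline\cc$, and they converge as $\hbar\to0$. The estimates hold in $H^1$ on the circles, uniformly in $p$.

Suppose that $\mathcal V_{p_\hbar}$ is non-trivial along a subsequence, with $p_\hbar\to p$. If $p\in X^\circ$, apply Proposition \ref{prop:conj}(1). Along a further subsequence, both functions in \eqref{eq:transitions} converge to exponentials of loops in the abelian Lie algebra $\cc_p$.

If $p$ is a branch point, conjugate \eqref{eq:transitions} by the constant $s=s(p_\hbar)$ from \eqref{eq:s}. Cartan integers have absolute value at most $3$, so $\Ad(s^{\pm1})=O(\varrho^{-3/2})=O(\hbar^{-1/2})$. The error terms thus remain $O(\hbar^{1/2})$. On the branch disc $\cc=\zz\oplus\C\nn$, and $s^{-1}\nn s=O(\varrho)$ tends to zero. By Proposition \ref{prop:conj}(2), $s^{-1}\overline u_\hbar s$ is bounded and centralizes $\zz$. So both conjugated functions converge to exponentials of loops in $\zz$.

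In either case the limit bundle is trivial, since $H^1(\mathbb{CP}^1,\mathcal O)=0$. Triviality is an open condition, so we have a contradiction. Finally, distinct twistor lines give non-isomorphic solutions.
\end{proof}

\subsection{The cyclic locus}
\begin{proof}[Proof of Theorem B]
Take one of the lines constructed in case (C). We show that $g(z,\overline w)$ factorizes for generic $(z,\overline w)$. By Baire's theorem, $g$ maps some open set into a single stratum $L_+\mathsf wL_0L_-$. Choose a point of this set with $q_1(z)\neq0$, and write $g=b_+\mathsf wb_-$ there, with $b_\pm\in L_0L_\pm$. Let $\mathfrak b_\pm$ be the Lie algebras of $L_0L_\pm$. Since $\partial_zg$ is tangent to the stratum, \eqref{eq:loop} gives
\[
\Ad(b_+^{-1})A_+\in\mathfrak b_++\Ad(\mathsf w)\mathfrak b_- .
\]
Modulo $\mathfrak b_+$, we have $A_+=\widetilde e+\zeta^{-1}q_1x_\delta$. This has a non-zero component in every negative simple affine root space, and $\Ad(b_+^{-1})$ only rescales these components. Therefore $\mathsf w^{-1}$ sends every simple affine root to a positive root, which forces $\mathsf w=1$.

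It follows that $g_\pm$ and $g_0$ are meromorphic in $(z,\overline w)$. The surface $S$ is totally real in these coordinates, so the poles are nowhere dense in $S$. Lemma \ref{lem:birkhoff} gives a solution with apparent poles. As $g_0\in T$, it acts on $\ttt$ by $w_0$, so it solves the Toda system. A meromorphic gauge transformation between smooth flat connections is parallel, and so has no poles. Hence distinct lines give distinct solutions.

It remains to arrange the symmetry $U_\alpha=U_{-w_0\alpha}$, which is vacuous when $w_0=-1$. In types $A_{2k-1}$, $D_{2k+1}$, and $E_6$, the diagram automorphism $-w_0$ fixes $\widetilde e$, $\xx$, and $x_\delta$. Its fixed subalgebra has type $C_k$, $B_{2k}$, or $F_4$ respectively, with the same Coxeter number. The cyclic Higgs bundles reduce to this subalgebra, and its Toda system is the symmetric Toda system of $\g$. Applying the result just proved to that subalgebra completes the proof.
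\end{proof}

\end{document}
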